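# Every finite group is a quotient of the mapping class group of the Loch Ness monster

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the mapping class group of the one-ended surface of infinite genus has proper subgroups of finite index. In fact it surjects onto every finite group, and onto every compact group of cardinality at most the continuum. Its abelian quotients are exactly the cotorsion groups of cardinality at most the continuum. We also determine which finite groups are quotients of the pure mapping class group of any infinite-type surface, and answer three questions of Palmer and Wu on the homology of big mapping class groups.

## 1. Introduction

Throughout, $S$ is a connected, orientable, second countable surface of infinite type without boundary. We write $\mathrm{Map}(S)$ for its orientation-preserving mapping class group and $\mathrm{PMap}(S)$ for the subgroup fixing every end. The compactly supported classes form a subgroup $\mathrm{Map}_c(S)$, with closure $\overline{\mathrm{Map}_c}(S)$. Homomorphisms need not be continuous, $H_1$ denotes abelianization, and $\mathfrak c=2^{\aleph_0}$. The *Loch Ness monster* $L$ is the one-ended surface of infinite genus.

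We settle the following problem.

> Does $\mathrm{Map}(L)$ have a proper subgroup of finite index?

I recall this question from the K3 problem list [K3]. See [AV, §5] and [V] for background on finite-index subgroups of big mapping class groups. To my knowledge, no nontrivial finite quotient of $\mathrm{Map}(L)$ was known.

### Previous results

- Patel and Vlamis [PV] proved that $\mathrm{PMap}(S)$ is residually finite exactly when the genus is finite. They also proved that $\mathrm{PMap}(S)=\overline{\mathrm{Map}_c}(S)$ when $S$ has at most one nonplanar end.
- Aramayona, Patel and Vlamis [APV] proved that $\mathrm{PMap}(S)/\overline{\mathrm{Map}_c}(S)\cong\mathbb Z^{k-1}$ when $S$ has $k$ nonplanar ends, $2\le k<\infty$. They posed the problem of computing the abelianizations of $\mathrm{PMap}(S)$ and $\overline{\mathrm{Map}_c}(S)$.
- Vlamis [V] showed that the mapping class groups of the sphere and the plane minus a Cantor set have no proper finite-index subgroups.
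- Domat [D], jointly with Dickmann for $L$, showed that $H_1(\overline{\mathrm{Map}_c}(S))$ contains $\bigoplus_{\mathfrak c}\mathbb Q$. Malestein and Tao [MT] and Palmer and Wu [PW] extended this to certain full mapping class groups. The resulting quotients are divisible, so they give no finite-index subgroups.
- Palmer and Wu [PW] found an element of order $10$ in $H_1$ in genus $2$, supported on a finite-type subsurface. They asked whether $H_1(\overline{\mathrm{Map}_c}(S))$ or $H_1(\mathrm{PMap}(S))$ has torsion not supported on a finite-type subsurface, and whether it has an uncountable torsion subgroup. They also asked whether $\mathrm{Map}(S)$ has uncountable homology in all positive degrees whenever $S$ has countably many ends.

### New results

Recall that an abelian group $B$ is *cotorsion* if $\mathrm{Ext}(\mathbb Q,B)=0$.

**Theorem 1.** *Every compact Hausdorff group of cardinality at most $\mathfrak c$ is a quotient of $\mathrm{Map}(L)$. In particular, every finite group is. An abelian group is a quotient of $\mathrm{Map}(L)$ if and only if it is cotorsion and has cardinality at most $\mathfrak c$.*

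The general statement needs two definitions. Let $G\le\mathrm{Map}(S)$ fix an end $e$. Call $e$ *$G$-unshrinkable* if for every neighborhood $U$ of $e$ there is a neighborhood $V$ of $e$ such that no homeomorphism representing an element of $G$ maps $U$ into $V$.

For a group $\Gamma$, put
$$Q(\Gamma)=\Big(\prod_{n\ge1}\Gamma^n\Big)\Big/N .$$
Here $N$ consists of the sequences $(x_n)$ for which the number of nontrivial coordinates of $x_n\in\Gamma^n$ is bounded independently of $n$.

**Theorem 2.** *Let $\overline{\mathrm{Map}_c}(S)\le G\le \mathrm{Map}(S)$, and suppose that $G$ fixes a $G$-unshrinkable end.*

1. *For every countable group $\Gamma$ there is an epimorphism $G\to Q(\Gamma)$ that kills all classes supported on finite-type subsurfaces.*
2. *If $B$ is a homomorphic image of a compact Hausdorff group and $|B|\le\mathfrak c$, then $B$ is a quotient of $G$. If $B$ is finite and nontrivial, exactly $2^{\mathfrak c}$ normal subgroups of $G$ have quotient isomorphic to $B$.*
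3. *$H_1(G)$ contains an elementary abelian $2$-group of cardinality $\mathfrak c$, none of whose nonzero elements is supported on a finite-type subsurface.*

*The hypothesis holds in each of the following cases:*

- *(i) $S$ has exactly one nonplanar end, and $G$ is arbitrary;*
- *(ii) $S$ has infinitely many ends, and $G\le \mathrm{PMap}(S)$;*
- *(iii) $S$ is arbitrary, and $G=\overline{\mathrm{Map}_c}(S)$;*
- *(iv) the end space is countably infinite with a unique point of maximal Cantor–Bendixson rank, and $G$ is arbitrary.*

Part 3 answers both torsion questions of Palmer and Wu affirmatively. The pure mapping class groups not covered by (i) and (ii) behave in the opposite way.

**Theorem 3.** *Suppose that $S$ has finitely many ends, $k\ge2$ of which are nonplanar. Then every homomorphism from $\mathrm{PMap}(S)$ to a finite group or an abelian group kills $\overline{\mathrm{Map}_c}(S)$. Hence $H_1(\mathrm{PMap}(S))\cong\mathbb Z^{k-1}$, and $H_1(\mathrm{Map}(S))$ is finitely generated.*

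This answers the third question of Palmer and Wu negatively. They had already observed that Domat's particular classes vanish in $H_1(\mathrm{PMap}(S))$ for these surfaces. Theorems 2 and 3 together give a classification.

**Corollary 4.** *If $S$ has finitely many ends, $k\geq 2$ of them nonplanar, then the finite quotients of $\mathrm{PMap}(S)$ are those of $\mathbb Z^{k-1}$. For every other infinite-type surface, every finite group is a quotient of $\mathrm{PMap}(S)$.*

### Method and credit

The guiding idea is Bergman's [Be]. Elements of a direct product with disjoint supports commute. He deduces that a surjection from a direct product onto a small group must, modulo the center, factor through finitely many ultraproducts [Be, Theorem 2 and Corollary 3]. Conversely, ultralimits map ultraproducts onto compact groups, and hence onto cotorsion groups [Be, Propositions 15 and 23].

A big mapping class group contains infinite products of groups with disjoint supports. So one should look for its finite quotients by extending a reduced-product quotient of such a subgroup to the whole group. We do this by constructing surjective maps to $\Gamma^n$ that fail to be multiplicative in at most nine coordinates at a time.

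These maps are noncommutative versions of Brooks's counting quasimorphisms, built on the projection systems of [BBF, BBFS]. Domat [D] introduced the use of a sequence of projection complexes escaping to an end. I also drew on Rolli's quasimorphisms [R], the simultaneous use of many counting functions in [BBF2], and the letter substitutions of [CHM].

## 2. Maps that are multiplicative outside nine coordinates

A *strong projection system* for a group $\mathcal G$ consists of a $\mathcal G$-set $\mathbf Y$, a constant $\theta>0$, and a $\mathcal G$-invariant family of functions $d_Y:(\mathbf Y\setminus\{Y\})^2\to[0,\infty)$, for $Y\in\mathbf Y$, such that:

- (S1) $d_Y(X,Z)=d_Y(Z,X)$;
- (S2) $d_Y(X,W)\le d_Y(X,Z)+d_Y(Z,W)$;
- (S3) if $d_Y(X,Z)>\theta$, then $d_Z(X,\cdot)=d_Z(Y,\cdot)$;
- (S4) $d_Y(X,X)\le\theta$;
- (S5) for all $X,Z$, only finitely many $Y$ satisfy $d_Y(X,Z)>\theta$.

Fix $K\ge2\theta$ and put
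$$\mathbf Y(X,Z)=\{Y\ne X,Z: d_Y(X,Z)>K\}.$$
By [BBFS, Lemma 2.2 and Proposition 2.3], this finite set is totally ordered by declaring $Y<Y'$ when $d_Y(X,Y')>\theta$. Moreover,
$$Y<Y'\quad\Longrightarrow\quad d_Y(\cdot,Y')=d_Y(\cdot,Z)\ \text{ and }\ d_{Y'}(Y,\cdot)=d_{Y'}(X,\cdot).\tag{2.1}$$
In particular, interchanging $X$ and $Z$ reverses the order.

Let $w(X,Z)$ be the finite word of real numbers obtained by listing the labels $d_Y(X,Z)$, for $Y\in\mathbf Y(X,Z)$, in this order. Then $w(gX,gZ)=w(X,Z)$ for $g\in\mathcal G$. We write $\bar u$ for the reverse of a word $u$.

The first lemma is a version with labels of [BBFS, Lemma 3.6].

**Lemma 2.1.** *For any $X_1,X_2,X_3\in\mathbf Y$ there are words $u_1,u_2,u_3$ such that, for all $i\ne k$,*
$$w(X_i,X_k)=u_i\,c_{ik}\,\bar u_k,$$
*where $c_{ik}$ has at most two letters.*

*Proof.* For $\{i,k,l\}=\{1,2,3\}$, let $L_i$ be the set of $Y\notin\{X_1,X_2,X_3\}$ with
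$$d_Y(\cdot,X_k)=d_Y(\cdot,X_l)\quad\text{and}\quad d_Y(X_i,X_k)>K.$$
This set lies in both $\mathbf Y(X_i,X_k)$ and $\mathbf Y(X_i,X_l)$, and it inherits the same order and labels from each. Let $u_i$ be its word of labels. By symmetry it suffices to treat $w(X_1,X_2)$. We claim:

$(*)$ If $Y<Y'$ in $\mathbf Y(X_1,X_2)$, and either $Y'=X_3$ or $d_{Y'}(X_1,X_3)>\theta$, then $Y\in L_1$.

If $Y'=X_3$, this is (2.1). Otherwise (2.1) gives $d_{Y'}(Y,X_3)=d_{Y'}(X_1,X_3)>\theta$. So $Y\ne X_3$ by (S4). Now (S3) and (2.1) give $d_Y(\cdot,X_3)=d_Y(\cdot,Y')=d_Y(\cdot,X_2)$, proving $(*)$.

By $(*)$, $L_1$ is an initial segment of $\mathbf Y(X_1,X_2)$. Symmetrically, $L_2$ is a terminal segment. They are disjoint, since a common element $Y$ would satisfy $d_Y(X_1,X_2)=d_Y(X_1,X_1)\le\theta$.

Suppose that $Y<Y'<Y''$ all lie outside $L_1\cup L_2$. By (S2), either $Y'=X_3$, or one of $d_{Y'}(X_1,X_3)$ and $d_{Y'}(X_2,X_3)$ exceeds $\theta$. Then $(*)$ or its mirror image gives $Y\in L_1$ or $Y''\in L_2$, a contradiction. ∎

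**Lemma 2.2.** *Let $Z_0,\dots,Z_{r+1}\in\mathbf Y$ satisfy $Z_i\neq Z_{i+1}$ and $\mathbf Y(Z_i,Z_{i+1})=\emptyset$ for $0\le i\le r$. Suppose that $s_i:=d_{Z_i}(Z_{i-1},Z_{i+1})>K$ for $1\le i\le r$. Then $w(Z_0,Z_{r+1})=s_1\cdots s_r$.*

*Proof.* For $i<k$ we claim that $Z_i\ne Z_k$ and $d_{Z_k}(Z_i,\cdot)=d_{Z_k}(Z_{k-1},\cdot)$. This is clear for $k=i+1$. If it holds for some $k\le r$, then $d_{Z_k}(Z_i,Z_{k+1})=s_k>\theta$, and (S4) and (S3) give it for $k+1$.

The claim and its mirror image give $d_{Z_k}(Z_i,Z_l)=s_k$ whenever $i<k<l$. Hence $Z_1<\dots<Z_r$ belong to $\mathbf Y(Z_0,Z_{r+1})$, with labels $s_1,\dots,s_r$.

Regard $Z_0$ and $Z_{r+1}$ as least and greatest elements. Any further element $Y$ of $\mathbf Y(Z_0,Z_{r+1})$ would lie between some $Z_i$ and $Z_{i+1}$. Then (2.1) would give $d_Y(Z_i,Z_{i+1})=d_Y(Z_0,Z_{r+1})>K$, contrary to hypothesis. ∎

**Proposition 2.3.** *Let $A\ne A'$ belong to a strong projection system for $\mathcal G$. Suppose that $a\in\mathcal G$ fixes $A$, that $b\in\mathcal G$ fixes $A'$, and that $d_A(A',a^mA')$ and $d_{A'}(A,b^mA)$ are unbounded in $m$. Then for every countable group $\Gamma$ and every $n\geq1$ there is a map $q:\mathcal G\to\Gamma^n$ such that:*

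- *(a) $q(g)$ depends only on $gA$, and $q(g)=1$ if $gA=A$;*
- *(b) for all $g,h\in\mathcal G$, the elements $q(gh)$ and $q(g)q(h)$ differ in at most nine coordinates;*
- *(c) $q(\langle a,b\rangle)=\Gamma^n$.*

*Proof.* By (S5), we can choose $K\ge2\theta$ with $\mathbf Y(A,A')=\emptyset$. Let $\Omega_a$ be the set of values $d_A(A',a^mA')$ exceeding $K$. Let $\Omega_b$ be the set of values $d_{A'}(A,b^mA)$ exceeding $K$. Both sets are infinite. Choose pairwise distinct numbers
$$t,t'\in\Omega_a,\qquad s_*\in\Omega_b,\qquad s(j,x)\in\Omega_b\quad(1\le j\le n,\ x\in\Gamma).$$

Define $\lambda:\mathbb R^2\to\Gamma^n$ as follows. Let $\lambda(s(j,x),t)$ have $x$ in coordinate $j$ and $1$ elsewhere. Let $\lambda(t,s(j,x))$ be its inverse, and let $\lambda=1$ on all other pairs. For a word of real numbers, put
$$\Lambda(s_1\cdots s_r)=\lambda(s_1,s_2)\lambda(s_2,s_3)\cdots\lambda(s_{r-1},s_r),$$
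with empty products equal to $1$. Then $\Lambda(\bar u)=\Lambda(u)^{-1}$. Define
$$q(g)=\Lambda(w(A,gA)).$$
Property (a) is immediate from the definition and (S4).

For (b), apply Lemma 2.1 to $(X_1,X_2,X_3)=(A,gA,ghA)$. In the word $u_ic_{ik}\bar u_k$, at most three pairs of adjacent letters lie neither inside $u_i$ nor inside $\bar u_k$. Each value of $\lambda$ has at most one nontrivial coordinate. Since $w(gA,ghA)=w(A,hA)$, we obtain
$$q(g)=\Lambda(u_1)\,\varepsilon\,\Lambda(u_2)^{-1},\qquad q(h)=\Lambda(u_2)\,\varepsilon'\,\Lambda(u_3)^{-1},\qquad q(gh)=\Lambda(u_1)\,\varepsilon''\,\Lambda(u_3)^{-1},$$
where each of $\varepsilon,\varepsilon',\varepsilon''$ has at most three nontrivial coordinates. This proves (b).

For (c), let $s_1\cdots s_r$ be any word of odd length with $s_i\in\Omega_b$ for odd $i$ and $s_i\in\Omega_a$ for even $i$. Choose exponents $m_i$ realizing these values, and put
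$$g=b^{m_1}a^{m_2}b^{m_3}\cdots b^{m_r}.$$
Let $g_i$ be the product of the first $i$ factors. For $0\le i\le r$, put $Z_i=g_iA$ if $i$ is even and $Z_i=g_iA'$ if $i$ is odd. Put $Z_{r+1}=gA$.

The triple $(Z_{i-1},Z_i,Z_{i+1})$ is the $g_{i-1}$-translate of $(A,A',b^{m_i}A)$ for odd $i$, and of $(A',A,a^{m_i}A')$ for even $i$. So Lemma 2.2 gives $w(A,gA)=s_1\cdots s_r$. Apply this to the word
$$s(1,x_1)\,t\,s_*\,t'\ \ s(2,x_2)\,t\,s_*\,t'\ \cdots\ s(n,x_n)\,t\,s_* .$$
The resulting element $g\in\langle a,b\rangle$ has $q(g)=(x_1,\dots,x_n)$. ∎

## 3. The epimorphism onto $Q(\Gamma)$

### 3.1. Subsurface projections

A *piece* of a surface is a connected finite-type subsurface $Y$, closed as a subset and with compact boundary, such that:

- $\chi(Y)\le-3$;
- no boundary curve bounds a disc or a once-punctured disc;
- no two boundary curves are isotopic.

A piece $X$ *cuts* $Y$ if $\partial X$ cannot be isotoped off $Y$. In that case $\partial X$ has a nonempty subsurface projection $\pi_Y(X)$ to the curve graph of $Y$ [MM2]. Put $d^\pi_Y(X,Z)=\operatorname{diam}(\pi_Y(X)\cup\pi_Y(Z))$.

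We use three published facts.

**(F1)** There is a universal constant $\theta_0$ with the following property. In any family of isotopy classes of pieces in which distinct members cut each other:

- $d_Y^\pi(X,X)\le\theta_0$;
- for distinct $X,Y,Z$, if $d^\pi_Y(X,Z)>\theta_0$, then $d^\pi_X(Y,Z)\le\theta_0$;
- for fixed $X,Z$, only finitely many $Y$ have $d^\pi_Y(X,Z)>\theta_0$.

See [Beh] and [BBF, Lemmas 5.2 and 5.3]. For infinite-type ambient surfaces, see [D, §3.4] and the proof of [HQR, Proposition 2.8].

**(F2)** If such a family is invariant under a group $\mathcal G$ of homeomorphisms, then it carries a strong projection system for $\mathcal G$ with $|d_Y-d_Y^\pi|\le2\theta_0$ [BBFS, Theorem 4.1].

**(F3)** A pseudo-Anosov class of a piece has unbounded orbits on its curve graph [MM1, Proposition 4.6].

### 3.2. Pieces escaping to the end

Let $G$ and $e$ be as in Theorem 2. Fix $p\in S$ and put $S'=S\setminus\{p\}$. Let $\mathcal G$ be the group of all homeomorphisms of $S$ that fix $p$ and represent elements of $G$. The map $\mathcal G\to G$ is onto.

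Call a neighborhood of $e$ *simple* if it is a subsurface, closed as a subset, bounded by a single simple closed curve. Simple neighborhoods form a basis at $e$. A puncture is not unshrinkable, since a neighborhood of it can be pushed toward it by an isotopy. Hence every simple neighborhood of $e$ has infinite type.

We choose a basis of simple neighborhoods
$$U_1\supset V_1\supset U_2\supset V_2\supset\cdots,$$
each in the interior of the previous one. Start with $U_1$ such that $S\setminus U_1$ contains $p$ and a homotopically nontrivial loop of $S$.

Given $U_n$, choose $V_n$ so small that no element of $\mathcal G$ maps $U_n$ into $V_n$. We also require that $R_n=U_n\setminus\operatorname{int}V_n$ contain a $\pi_1$-injective compact connected subsurface of Euler characteristic at most $-3$. Enlarge this subsurface to a compact connected subsurface of $R_n$ containing $\partial U_n\cup\partial V_n$. Then add all its complementary components in $R_n$ that are discs, once-punctured discs or annuli. The result is a piece $A_n$ of $S'$.

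Next choose $U_{n+1}$ so small that the open set
$$O_n=\operatorname{int}U_n\setminus U_{n+1}$$
contains a simple closed curve $c_n$ meeting $\partial V_n$ essentially.

The sets $O_n$ are disjoint and locally finite, and $A_n\subset\overline{O_n}$. Let $H^{(n)}$ be the group of homeomorphisms with compact support in $O_n$. An infinite product $\prod g_n$ with $g_n\in H^{(n)}$ is a limit of compactly supported homeomorphisms. Therefore
$$\prod_n H^{(n)}\le\mathcal G.$$

**Lemma 3.1.** *Let $\mathbf Y_n$ be the $\mathcal G$-orbit of the isotopy class of $A_n$ in $S'$. Distinct members of $\mathbf Y_n$ cut each other.*

*Proof.* Drop the index $n$. We first show that $gA\cap A\ne\emptyset$ for every $g\in\mathcal G$. Otherwise the connected set $gA$ lies in one component of $S\setminus A$. Both $g(\partial U)$ and $g(\partial V)$ separate $p$ from $e$. There are three cases.

- Suppose $gA\subset\operatorname{int}V$. The connected set $S\setminus\operatorname{int}V$ contains $p$ and misses $g(\partial U)$, so it misses $gU$. Thus $gU\subset V$, which is forbidden.
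- Suppose $gA\subset S\setminus U$. The connected set $U$ meets $gV$ and misses $g(\partial V)$. Thus $g^{-1}U\subset V$, which is forbidden.
- Otherwise $gA$ misses the connected set $(S\setminus U)\cup A\cup V$. This set contains $p$ and a neighborhood of $e$, which is impossible.

Now let $X,Y\in\mathbf Y$, and suppose that $X$ does not cut $Y$. After a compactly supported isotopy of $S'$, we have $\partial X\cap Y=\emptyset$. Since $\mathcal G$ is closed under such isotopies, $X$ and $Y$ still intersect. Hence $Y\subset \operatorname{int}X$.

We have $\chi(X)=\chi(Y)$. By the definition of a piece, every component of $X\setminus\operatorname{int}Y$ is therefore an annulus joining $\partial Y$ to $\partial X$. So $X$ and $Y$ are isotopic. ∎

By (F1) and (F2), each $\mathbf Y_n$ carries a strong projection system for $\mathcal G$.

Choose $a\in H^{(n)}$ supported in $A_n$ and pseudo-Anosov there. For example, take a product of opposite Dehn twists about two curves filling $A_n$. Powers of the twist about $c_n$ take $\partial V_n$ to infinitely many isotopy classes. So one such power $h\in H^{(n)}$ has $A':=hA_n\ne A_n$ in $\mathbf Y_n$. Put $b=hah^{-1}$.

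By (F2) and (F3), Proposition 2.3 applies. For any countable group $\Gamma$ it gives maps
$$q_n:\mathcal G\to\Gamma^n\qquad(n\ge1)$$
that satisfy (a) with $A=A_n$, satisfy (b), and have $q_n(H^{(n)})=\Gamma^n$.

### 3.3. Proof of Theorem 2(1)

Let $\Phi(g)\in Q(\Gamma)$ be the class of $(q_n(g))_n$. The bound in (b) does not depend on $n$, so $\Phi:\mathcal G\to Q(\Gamma)$ is a homomorphism.

If $g=\prod g_n$ with $g_n\in H^{(n)}$, then $gA_n=g_nA_n$. By (a),
$$q_n(g)=q_n(g_n).\tag{3.1}$$
Hence $\Phi$ is onto.

If $g\in\mathcal G$ is the identity near $e$, then it fixes $A_n$ for all large $n$, so $\Phi(g)=1$. Now suppose that $g\in\mathcal G$ is isotopic to the identity in $S$. By the Birman exact sequence, $g$ is isotopic relative to $p$ to a point-pushing homeomorphism, which has compact support. Again $\Phi(g)=1$.

Thus $\Phi$ descends to $G$. A finite-type subsurface misses a neighborhood of $e$, so $\Phi$ kills every class supported on one. ∎

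### 3.4. The four cases of Theorem 2

An isolated nonplanar end has a neighborhood that is a *chain* $T_0\cup T_1\cup\cdots$. This means that the $T_i$ are homeomorphic compact surfaces of positive genus, each with two boundary curves, glued end to end. Write $T[a,b]=T_a\cup\dots\cup T_{b-1}$, and let $\gamma_a$ be the boundary curve of $T[a,\infty)$.

If $g$ represents an element of $\overline{\mathrm{Map}_c}(S)$, then $g\gamma_a=h\gamma_a$ for some compactly supported homeomorphism $h$. Consequently,
$$g\gamma_a\text{ and }\gamma_m\text{ cobound a surface homeomorphic to }T[a,m]\text{ for all large }m.\tag{3.2}$$

To check unshrinkability it suffices to consider small simple neighborhoods $U$. Note that $gU\subset V$ implies $S\setminus V\subset g(S\setminus U)$.

(i) Let $e$ be the nonplanar end. Then $S\setminus U$ has finite genus. Choose $V$ so that $S\setminus V$ has larger genus.

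(ii) Let $e$ be a non-isolated end, which exists by compactness. Choose $V$ to omit one of the ends of $U$.

(iii) By (ii) we may assume that there are finitely many ends. Let $e$ be a nonplanar one. For a chain $U=T[0,\infty)$, the neighborhood $V=T[1,\infty)$ works by (3.2).

(iv) Let $E$ be the end space, with Cantor–Bendixson derivative $E^{(\alpha)}=\{e\}$, where $\alpha\ge1$. By compactness there is $\beta<\alpha$ such that only finitely many points of $E^{(\beta)}$ lie outside $U$. Since $E^{(\beta)}$ accumulates at $e$, we can choose $V$ to omit more points of $E^{(\beta)}$ than $U$ does.

## 4. Compact quotients, torsion, and abelian quotients

### Proof of Theorem 2(2)

Let $\Delta=\{(n,j):1\le j\le n\}$. The subsets of $\Delta$ whose complements have boundedly many points in each row form a proper filter. Let $\mathcal U$ be an ultrafilter containing this filter. For a compact Hausdorff group $C$, the limit along $\mathcal U$ defines a homomorphism $Q(C)\to C$, as in [Be, Proposition 15].

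Let $F$ be the free group on the set of finite binary strings. For $\sigma\in\{0,1\}^{\mathbb N}$, write $\sigma|n$ for its initial segment of length $n$. Let $x_\sigma\in Q(F)$ be the class of the sequence with $n$-th term $(\sigma|n,\dots,\sigma|n)$.

We claim that for any family $(y_\sigma)$ in $C$ there is a homomorphism $Q(F)\to C$ sending each $x_\sigma$ to $y_\sigma$.

First consider finitely many $\sigma$. Their initial segments of length $n$ are distinct for all large $n$. So there is a homomorphism $F\to C$ sending $\sigma|n$ to $y_\sigma$ for these $\sigma$ and all large $n$. The composite $Q(F)\to Q(C)\to C$ satisfies these finitely many conditions.

The set $\mathrm{Hom}(Q(F),C)$ is closed in $C^{Q(F)}$, hence compact. Each condition $x_\sigma\mapsto y_\sigma$ defines a closed subset of it. The claim follows from the finite intersection property.

By lifting values, the claim also holds with $C$ replaced by any homomorphic image $B$ of $C$. If $|B|\le\mathfrak c$, choose the $y_\sigma$ to exhaust $B$, and compose with the epimorphism $G\to Q(F)$.

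If $B$ is finite and nontrivial, this gives $2^{\mathfrak c}$ distinct epimorphisms $G\to B$. Only finitely many share any given kernel, so there are at least $2^{\mathfrak c}$ kernels. There are no more, since $|G|\le\mathfrak c$. ∎

### Proof of Theorem 2(3)

Write $\mathrm{cl}$ for commutator length. We use a theorem of Kharlampovich and Myasnikov [KM, Theorem 3], also stated in [MSV, proof of Theorem 5.7]:

> There are a finitely generated free group $F$, a constant $\kappa$, and elements $v_n\in[F,F]$ such that $\mathrm{cl}(v_n)\to\infty$ and $\mathrm{cl}(v_n^2)\le\kappa$.

I recall its use to produce $2$-torsion in $H_1(F^{\mathbb N})$ from [BIM]. By starting with trivial terms and repeating terms, we may assume that $v_n$ has word length at most $\sqrt n$.

Take $\Gamma=F$ in Section 3. Choose homomorphisms $\rho_n:F\to H^{(n)}$ with $q_n(\rho_n(x))=(x,\dots,x)$ for every basis element $x$. By (a) and (b), $q_n(\rho_n(x^{-1}))$ differs from $(x^{-1},\dots,x^{-1})$ in at most nine coordinates. Repeated use of (b) now gives:
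$$q_n(\rho_n(v_n))\text{ differs from }(v_n,\dots,v_n)\text{ in at most }18\sqrt n\text{ coordinates.}\tag{4.1}$$

For $I\subset\mathbb N$ put $f_I=\prod_{n\in I}\rho_n(v_n)$. Then $f_I^2$ is a product of $\kappa$ commutators in $\prod_n H^{(n)}$. Also $f_If_J=f_{I\triangle J}\,f_{I\cap J}^2$. So $I\mapsto[f_I]$ is a homomorphism
$$(\mathcal P(\mathbb N),\triangle)\to H_1(G).$$
It kills finite sets, because $v_n\in[F,F]$.

Let $I$ be infinite, and suppose that $\Phi(f_I)$ is a product of $r$ commutators in $Q(F)$. Then there is a constant $D$ such that, for every $n$, all but at most $D$ coordinates of $q_n(f_I)$ are products of $r$ commutators. By (3.1) and (4.1), $\mathrm{cl}(v_n)\le r$ whenever $n\in I$ and $n>D+18\sqrt n$. This contradicts $\mathrm{cl}(v_n)\to\infty$.

Thus $\mathcal P(\mathbb N)/\mathrm{fin}$ embeds in $H_1(G)$, and its image injects into $H_1(Q(F))$. Since $\Phi$ kills classes with finite-type support, no nonzero element of the image has such a representative. ∎

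### Proof of Theorem 1

The first assertion follows from Theorem 2(2), case (i). Since $\mathrm{Map}(L)=\overline{\mathrm{Map}_c}(L)$, the assertion about abelian groups is a special case of the following.

**Proposition 4.1.** *If $S$ has genus at least three, then the abelian quotients of $G=\overline{\mathrm{Map}_c}(S)$ are exactly the cotorsion groups of cardinality at most $\mathfrak c$.*

*Proof.* Every cotorsion group is a homomorphic image of a compact Hausdorff group [Be, Proposition 23]. So Theorem 2(2) gives one direction.

The converse is a standard completeness argument; compare [HH]. Let $\varphi:G\to B$ be onto, with $B$ abelian. Then $|B|\le\mathfrak c$. The group $G$ is Polish, and its dense subgroup $\mathrm{Map}_c(S)$ is perfect [APV]. Hence every fiber of $\varphi$ is dense.

The abelian group $\mathbb Q$ has the presentation $\langle e_1,e_2,\dots\mid e_n=(n+1)e_{n+1}\rangle$. So $\mathrm{Ext}(\mathbb Q,B)=0$ provided that, for all $b_1,b_2,\ldots\in B$, the system
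$$x_n=b_n+(n+1)x_{n+1}\qquad(n\ge1)$$
has a solution in $B$.

We choose $g_m\in\varphi^{-1}(b_m)$ inductively. Given $g_1,\dots,g_m$, define $y_{m+1,m}=1$ and $y_{n,m}=g_n\,y_{n+1,m}^{\,n+1}$ for $n\le m$. If $g_m\to1$ with the earlier choices fixed, then $y_{n,m}\to y_{n,m-1}$. So we can choose $g_m$ to make these two elements $2^{-m}$-close, for all $n\le m$, in a fixed complete metric on $G$.

The limits $y_n=\lim_m y_{n,m}$ then exist and satisfy $y_n=g_ny_{n+1}^{n+1}$. Take $x_n=\varphi(y_n)$. ∎

## 5. Proof of Theorem 3

Suppose that $S$ has finitely many ends, at least two of them nonplanar. Let $\varphi:\mathrm{PMap}(S)\to B$ be a homomorphism, with $B$ finite or abelian.

Choose disjoint chain neighborhoods of the nonplanar ends, and consider one of them, $T[0,\infty)$. Its complement has infinite genus. By the classification of surfaces, the shift of the chain extends to a homeomorphism $t$ of $S$ that fixes all ends and satisfies $t(T_i)=T_{i+1}$.

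If $B$ is finite, replace $t$ by $t^{|B|}$ and group the $T_i$ into consecutive sets of $|B|$. In either case we may now assume that $\varphi(t)$ is central in $B$. Make this choice at every nonplanar end.

A *block element* of a chain is a product $\prod_i f_i$, where $f_i$ is supported in the interior of $T[c_i,c_{i+1}]$ for some integers $1\le c_1<c_2<\cdots$. We show that $\varphi$ kills block elements, by a form of the Eilenberg–Mazur swindle. We then show that block elements normally generate $\overline{\mathrm{Map}_c}(S)$.

Write $u^{(m)}=t^mut^{-m}$.

**Lemma 5.1 (sliding).** *Let $J_1,J_2,\dots$ be subsurfaces of the form $T[a,b]$ with disjoint interiors, and let $m_i\ge0$. Suppose that $u_i^{(m)}$ is supported in the interior of $J_i$ for $0\le m\le m_i$. Then $u=\prod u_i$ and $v=\prod u_i^{(m_i)}$ have conjugate images under $\varphi$.*

*Proof.* Put $z=\prod_i\big(u_i^{(0)}u_i^{(1)}\cdots u_i^{(m_i-1)}\big)$. Then $u\cdot tzt^{-1}=zv$, as one checks on each $J_i$. Since $\varphi(t)$ is central, $\varphi(u)\varphi(z)=\varphi(z)\varphi(v)$. ∎

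**Lemma 5.2.** *The homomorphism $\varphi$ kills every block element.*

*Proof.* Put $M=|B|+2$ if $B$ is finite, and $M=3$ otherwise. Merging consecutive blocks, we may assume that $c_{i+1}\ge(M+1)c_i$. By treating the even and odd blocks separately, we reduce to an element $f=\prod f_i$ with $f_i$ supported in the interior of $T[a_i,b_i]$, where
$$a_i<b_i,\qquad a_{i+1}\ge(M+1)b_i.$$

Let $F_i=f_1\cdots f_i$. This is supported in the interior of $T[0,b_i]$. Define
$$P_r=\prod_i F_i^{(rb_i)}\quad(1\le r\le M),\qquad P_*=\prod_iF_i^{(b_{i+1})},\qquad f'=\prod_if_i^{(b_i)}.$$
In each product the supports are disjoint and locally finite. Since $F_1=f_1$ and $F_i=F_{i-1}f_i$, we have
$$P_1=P_*f'.\tag{5.1}$$

There are indices $2\le r<s\le M$ with $\varphi(P_r)=\varphi(P_s)$. For finite $B$ this is the pigeonhole principle. For abelian $B$, Lemma 5.1 with $J_i=T[2b_i,4b_i]$ gives $\varphi(P_2)=\varphi(P_3)$. We now apply Lemma 5.1 twice more.

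- Slide $P_1P_s^{-1}$ to $P_rP_s^{-1}$. The factors of $P_1$ move inside $T[b_i,(r+1)b_i]$, and those of $P_s^{-1}$ stay fixed in $T[sb_i,(s+1)b_i]$. Hence $\varphi(P_1)=\varphi(P_s)$.
- Slide $P_rP_s^{-1}$ to $P_rP_*^{-1}$. The factors of $P_r$ stay fixed in $T[rb_i,(r+1)b_i]$, and those of $P_s^{-1}$ move inside $T[sb_i,2b_{i+1}]$. Hence $\varphi(P_r)=\varphi(P_*)$.

In both applications the subsurfaces have disjoint interiors, because $2\le r<s$ and $(s+1)b_i\le b_{i+1}$.

Thus $\varphi(P_1)=\varphi(P_*)$, and (5.1) gives $\varphi(f')=1$. Finally, $f$ slides to $f'$ inside the subsurfaces $T[a_i,2b_i]$. So $\varphi(f)=1$. ∎

The last step is a fragmentation argument of a familiar kind; compare [BDR].

Let $g$ represent an element of $\overline{\mathrm{Map}_c}(S)$, and fix one chain. Since $g$ fixes its end, there are integers $1\le n_1<n_2<\cdots$ with
$$g\gamma_{n_{2i}}\subset\operatorname{int}T[n_{2i-1},n_{2i+1}]\quad\text{for all }i.$$
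By (3.2), the curve $g\gamma_{n_{2i}}$ separates the two boundary curves of this subsurface, and the two sides have the same genera as those of $\gamma_{n_{2i}}$. By the change of coordinates principle, some homeomorphism $u_i$ supported in the interior of this subsurface agrees with $g$ near $\gamma_{n_{2i}}$.

Then $u=\prod u_i$ is a block element, and $u^{-1}g$ is the identity near every $\gamma_{n_{2i}}$. So $u^{-1}g$ is the product of a block element and a homeomorphism that is the identity on $T[n_2,\infty)$.

Repeat this at each nonplanar end. The other ends are finitely many punctures. We find that $g$ is a finite product of block elements and a pure mapping class supported on a finite-type subsurface, which we may take to have genus at least two.

That last class is a product of Dehn twists about nonseparating curves and their inverses [FM, Chapter 4]. Each such twist is conjugate in $\mathrm{PMap}(S)$ to a twist supported in the interior of $T_1$, which is a block element. Lemma 5.2 now gives $\varphi(g)=1$.

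By [APV], $\mathrm{PMap}(S)/\overline{\mathrm{Map}_c}(S)\cong\mathbb Z^{k-1}$, so $H_1(\mathrm{PMap}(S))\cong\mathbb Z^{k-1}$. Since $\mathrm{PMap}(S)$ has finite index in $\mathrm{Map}(S)$, the group $H_1(\mathrm{Map}(S))$ is finitely generated. ∎

**Example.** Let $S$ be Jacob's ladder, the surface with two ends, both nonplanar. A half-turn exchanging the ends conjugates the translation to its inverse. So $\mathrm{Map}(S)/\overline{\mathrm{Map}_c}(S)$ is the infinite dihedral group $D_\infty$. By Theorem 3, the finite quotients of $\mathrm{Map}(S)$ are those of $D_\infty$, and $H_1(\mathrm{Map}(S))\cong(\mathbb Z/2)^2$.

## References

Statement numbers refer to the arXiv version where an identifier is given.

- [APV] J. Aramayona, P. Patel, N. Vlamis, *The first integral cohomology of pure mapping class groups*, arXiv:1711.03132.
- [AV] J. Aramayona, N. Vlamis, *Big mapping class groups: an overview*, arXiv:2003.07950.
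- [BBF] M. Bestvina, K. Bromberg, K. Fujiwara, *Constructing group actions on quasi-trees and applications to mapping class groups*, Publ. Math. IHÉS 122 (2015).
- [BBF2] M. Bestvina, K. Bromberg, K. Fujiwara, *The verbal width of acylindrically hyperbolic groups is infinite*, Algebr. Geom. Topol. 19 (2019).
- [BBFS] M. Bestvina, K. Bromberg, K. Fujiwara, A. Sisto, *Acylindrical actions on projection complexes*, arXiv:1711.08722.
- [BDR] M. Bestvina, G. Domat, K. Rafi, *Classification of stable surfaces with respect to automatic continuity*, arXiv:2411.12927.
- [Be] G. M. Bergman, *Homomorphisms on infinite direct products of groups, rings and monoids*, arXiv:1406.1932.
- [Beh] J. Behrstock, *Asymptotic geometry of the mapping class group and Teichmüller space*, Geom. Topol. 10 (2006).
- [BIM] M. Basok, S. O. Ivanov, R. Mikhailov, *Homology of the pronilpotent completion and cotorsion groups*.
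- [CHM] G. Conner, W. Hojka, M. Meilstrup, *Archipelago groups*, Proc. Amer. Math. Soc. 143 (2015).
- [D] G. Domat, *Big pure mapping class groups are never perfect*, with an appendix joint with R. Dickmann, arXiv:2007.14929.
- [FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.
- [HH] W. Herfort, W. Hojka, *Cotorsion and wild homology*, Israel J. Math. 221 (2017).
- [HQR] C. Horbez, Y. Qing, K. Rafi, *Big mapping class groups with hyperbolic actions: classification and applications*, arXiv:2005.00428.
- [K3] R. İ. Baykur, R. Kirby, D. Ruberman, *K3: A New Problem List in Low-Dimensional Topology*, Amer. Math. Soc.
- [KM] O. Kharlampovich, A. Myasnikov, *Implicit function theorem over free groups and genus problem*, in *Knots, Braids, and Mapping Class Groups*, AMS/IP Stud. Adv. Math. 24, 2001.
- [MM1] H. Masur, Y. Minsky, *Geometry of the complex of curves I: Hyperbolicity*, Invent. Math. 138 (1999).
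- [MM2] H. Masur, Y. Minsky, *Geometry of the complex of curves II: Hierarchical structure*, Geom. Funct. Anal. 10 (2000).
- [MSV] A. Minasyan, A. Sisto, F. Vigolo, *On automorphisms, quasimorphisms, and coarse automorphisms of acylindrically hyperbolic groups*, arXiv:2509.04238.
- [MT] J. Malestein, J. Tao, *Self-similar surfaces: involutions and perfection*, Michigan Math. J.
- [PV] P. Patel, N. Vlamis, *Algebraic and topological properties of big mapping class groups*, arXiv:1703.02665.
- [PW] M. Palmer, X. Wu, *Big mapping class groups with uncountable integral homology*, Doc. Math. 29 (2024), 159–189.
- [R] P. Rolli, *Quasi-morphisms on free groups*, preprint, 2009.
- [V] N. Vlamis, *Three perfect mapping class groups*, New York J. Math. 27 (2021), 468–474.
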